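\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\bq}{\mathbf q}
\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\bt}{\boldsymbol\vartheta}
\newcommand{\bz}{\boldsymbol\zeta}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\title{A short proof of the Fisher--Hartwig formula\\
for the circular beta ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Fisher--Hartwig formula of Chhaibi,
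M\'eliot, Najnudel and Nikeghbali for joint moments of the
characteristic polynomial of the circular beta ensemble. One argument
covers every $\beta>0$ and all real exponents greater than $-1$, both at
fixed and at approaching points. The relative error is at most a negative
power of $N\delta$, where $\delta$ is the smallest distance between the
points. For approaching points, this removes their restriction on the sum
of the negative exponents. The new step is an average over the Dirichlet
weights of the spectral measure with the eigenvalues held fixed. It
reduces the singular part of the problem to a Cauchy determinant.
\end{abstract}

\section{Introduction and main result}

A Fisher--Hartwig formula describes the response of a log-gas to finitely
many fixed charges. For the circular beta ensemble, such a formula was
conjectured by Forrester and Frankel \cite{FF}. The case of real root
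singularities without background was recently proved for every $\beta>0$
by Chhaibi, M\'eliot, Najnudel and Nikeghbali \cite{CMNN}. The longest
part of their proof deals with negative exponents, and it uses different
methods at fixed and at approaching points.

We replace that part by one elementary estimate,
Proposition~\ref{prop:negative}, and we shorten the other steps. Since the
estimate is uniform in the positions of the points, the resulting theorem
is also more general.

\subsection{The formula at separated and moving points}

Let $\beta>0$ and $b=\beta/2$, and let $\sigma$ be the uniform probability
measure on $\T=\R/2\pi\Z$. The particles $\zeta_r=e^{i\theta_r}$,
$1\le r\le N$, of the circular beta ensemble have law
\[
 Z_N^{-1}|\Delta(\bz)|^\beta\prod_r\sigma(d\theta_r),\qquad
 \Delta(\bz)=\prod_{r<r'}(\zeta_r-\zeta_{r'}).
\]
Put $P_N(z)=\prod_r(1-z\bar\zeta_r)$. For distinct points
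$z_j=e^{i\vartheta_j}$, $1\le j\le m$, define
\[
 F_N(\bq,\bt)=\E\prod_j|P_N(z_j)|^{q_j},\qquad M_N(q)=\E|P_N(1)|^q,
\]
\[
 a(\bq)=\frac1{2\beta}\sum_jq_j^2,\qquad
 \mathcal K(\bq,\bt)=\prod_{j<l}|z_j-z_l|^{-q_jq_l/\beta},\qquad
 \delta=\min\Bigl\{1,\min_{j<l}|z_j-z_l|\Bigr\}.
\]
When $m=1$, we set $\delta=1$.

\begin{mainthm}\label{thm:main}
Let $\beta>0$.
\begin{enumerate}
\item[(i)] For $q>-1$ there is $C_\beta(q)>0$ such that
$M_N(q)=C_\beta(q)N^{q^2/(2\beta)}(1+O(N^{-1}))$, locally uniformly in $q$.
\item[(ii)] Let $K\subset(-1,\infty)^m$ be compact. There are
$\kappa,C,R>0$, depending only on $\beta,m,K$, such that
\begin{equation}\label{eq:main}
 \left|\frac{F_N(\bq,\bt)}
 {N^{a(\bq)}\,\mathcal K(\bq,\bt)\prod_jC_\beta(q_j)}-1\right|
 \le C(N\delta)^{-\kappa}
\end{equation}
whenever $\bq\in K$ and $N\delta\ge R$.
\end{enumerate}
In particular, if $\delta$ is bounded below, the relative error is
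$O(N^{-\kappa})$.
\end{mainthm}

The constant $C_\beta(q)$ is the classical one, which can be evaluated
from the Morris product; see \cite[Section~2]{CMNN}. Its value plays no
role below.

Theorem~\ref{thm:main} contains all the assertions of the first main
theorem of \cite{CMNN}. There, \eqref{eq:main} is proved for approaching
points under the additional hypothesis $\sum_j\max(-q_j,0)<2$, and the
general case is left open \cite[Section~13.1]{CMNN}. We do not recover the
explicit values of $\kappa$ given in the refinements of that theorem: our
exponent is smaller. The second main theorem of \cite{CMNN}, on critical
moments, is a separate result and is not treated here.

\subsection{The three steps of the proof}

With $n=N-1$, the Szeg\H o recursion gives a factorization
$P_N=\Phi_n^*(1-tB_n)$, where $t$ is uniform on the circle and independent
of the polynomial $\Phi_n^*$ and of the Blaschke product $B_n$. Hence
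\begin{equation}\label{eq:split}
 F_N=\E\Bigl[Y_n\prod_j|1-u_j|^{q_j}\Bigr],\qquad
 Y_n=\prod_j|\Phi_n^*(z_j)|^{q_j},\qquad u_j=tB_n(z_j).
\end{equation}
First, a summation by parts shows that $n^{-a(\bq)}\E Y_n$ converges, and
that the $u_j$ become independent and uniform under the weight $Y_n$.
Second, we compute the limit for small positive exponents and continue it
holomorphically. Third, we show that the unbounded product in
\eqref{eq:split} is uniformly integrable under the weight $Y_n$.

The new idea is in the third step. Each $(1-u_j)^{-1}$ is a linear form in
the weights of a spectral measure, and these weights are independent of
the particles. Given the particles, $m$ such forms have a joint density,
which is controlled by a Cauchy determinant as soon as a few particles lie
near each $z_j$. Large gaps between particles are rare, and H\"older's
inequality closes the estimate.

In \cite[Section~7]{CMNN}, the third step at fixed points uses an adjoint
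recursion, the Carbery--Wright inequality, B\'ezout's theorem and
Riesz--Thorin interpolation. At approaching points it uses an integration
by parts in coefficient space, with moment bounds for two derivatives of
the phase flow. None of these tools is needed here. We also avoid the zero
density of the truncated ensemble, and we quote no theorem on
multiplicative chaos.

\subsection{Background and earlier work}

At $\beta=2$, the formula at fixed points is due to Widom \cite{Widom},
and merging singularities are studied in \cite{CK,Fahs}. For general
$\beta$, the only earlier proof we know is that of \cite{CMNN}. From that
paper we take the division into three steps, the expansion in
Lemma~\ref{lem:step}, and the identification of the limit through chaos
and holomorphic continuation.

In place of their Fourier corrector, we sum by parts a linear recursion
for the modes. Feng, Tian and Wei \cite[Section~3]{FTW} did this for one
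phase without a weight. Lemma~\ref{lem:conditional} is an easy case of the
conditional identity of Lambert and Najnudel \cite[Proposition~4]{LN},
which builds on \cite{CN}; we give a direct proof based on their idea of
rotating the remaining coefficients. The construction of chaos by moments
goes back at least to Kahane \cite{Kahane}.

The relation between rotating $t$ and resampling the Dirichlet weights
underlies the bead process of Najnudel and Vir\'ag \cite{NV}. Averaging
over a few coordinates to bound a density is the principle of Wegner's
estimate \cite{Wegner}. The determinant \eqref{eq:frobenius} is a
trigonometric case of Frobenius's identity \cite{Frobenius}. We have not
seen these ingredients combined as in Section~\ref{sec:negative}.

\paragraph{Organization.}
Section~\ref{sec:coupling} sets up the coupling. The three steps are
Sections~\ref{sec:modes}, \ref{sec:limit} and~\ref{sec:negative}, and
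Section~\ref{sec:transfer} combines them.

\section*{AI disclosure}
This paper was written by Claude, an AI system developed by Anthropic.

\section{Coefficients, phases and spectral weights}\label{sec:coupling}

Unless stated otherwise, $C,c,R,k_0$ and all implicit constants depend
only on $\beta,m,K$. We fix $s\in(1/2,1)$ such that
\begin{equation}\label{eq:s}
 q_j\ge1-2s\qquad(\bq\in K,\ 1\le j\le m).
\end{equation}

\subsection{Three classical results}

Apart from textbook analysis and probability, the proof uses the following
facts.

\begin{description}
\item[Killip--Nenciu] (\cite[Proposition~4.2]{KN}, with Geronimus's
theorem \cite[Section~3.1]{Simon}). Let $(w_1,\dots,w_N)$ have the
Dirichlet law with all parameters equal to $b$, independently of $\bz$.
Define $f_0$ by
\[
 \frac1{1-zf_0(z)}=\sum_r\frac{w_r}{1-z\bar\zeta_r},
\]
and its Schur parameters $\hat\alpha_k=f_k(0)$ by
$f_k=(\hat\alpha_k+zf_{k+1})/(1+\overline{\hat\alpha_k}\,zf_{k+1})$.
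Then $f_{N-1}$ is a constant of modulus one. The parameters
$\hat\alpha_0,\dots,\hat\alpha_{N-1}$ are independent and rotation
invariant, and $|\hat\alpha_k|^2$ has law $\mathrm{Beta}(1,b(N-1-k))$ for
$k<N-1$.

\item[Johansson] (\cite{Johansson}; see \cite[Theorem~1.2]{Lambert} for
every $\beta>0$). If $V$ is real and smooth on $\T$, with Fourier
coefficients $V_k$ and $V_0=0$, then
\[
 \E\exp\sum_rV(\theta_r)\longrightarrow
 \exp\Bigl(\frac2\beta\sum_{k\ge1}k|V_k|^2\Bigr).
\]

\item[Fekete--Szeg\H o] (\cite[Chapter~5]{Ransford}). If $J$ is a closed
arc of the unit circle of length $|J|<2\pi$, then
$\max_{J^N}|\Delta|^{2/(N(N-1))}\to\sin(|J|/4)<1$.
\end{description}

\subsection{The coupling}

Let $t,\alpha_0,\alpha_1,\dots$ be independent and rotation invariant,
with $|t|=1$ and $|\alpha_k|^2$ of law $\mathrm{Beta}(1,b(k+1))$. Let
$\cF_n$ be generated by $\alpha_0,\dots,\alpha_{n-1}$. Starting from
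$\Phi_0=\Phi_0^*=1$, set
\begin{equation}\label{eq:szego}
 \Phi_{k+1}=z\Phi_k-\bar\alpha_k\Phi_k^*,\qquad
 \Phi_{k+1}^*=\Phi_k^*-\alpha_kz\Phi_k,\qquad B_k=z\Phi_k/\Phi_k^*.
\end{equation}
Equivalently,
\begin{equation}\label{eq:B}
 \Phi_{k+1}^*=\Phi_k^*(1-\alpha_kB_k),\qquad
 B_{k+1}=z\,\frac{B_k-\bar\alpha_k}{1-\alpha_kB_k},\qquad B_0=z.
\end{equation}
Thus $B_k$ is a Blaschke product of degree $k+1$, and
$0<|\Phi_k^*|\le2^k$ on $\overline\D$. On the circle,
$B_k(e^{i\theta})=e^{i\psi_k(\theta)}$, where the continuous increasing
functions $\psi_k$ are given by $\psi_0(\theta)=\theta$ and
\begin{equation}\label{eq:phase}
 \psi_{k+1}(\theta)=\psi_k(\theta)+\theta
   -2\Im\log(1-\alpha_ke^{i\psi_k(\theta)}).
\end{equation}

\begin{proposition}\label{prop:coupling}
Let $N=n+1$. The particles and the independent Dirichlet weights can be
realized so that
\begin{equation}\label{eq:coupling}
 P_N=\Phi_n^*(1-tB_n),\qquad
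 \frac1{1-tB_n(z)}=\sum_r\frac{w_r}{1-z\bar\zeta_r}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:B}, the functions $g_k=tB_k/z$ satisfy $g_0=t$ and
$g_{k+1}=(-t\bar\alpha_k+zg_k)/(1-\bar t\alpha_kzg_k)$. The Schur
parameters of $g_n$ are therefore
$(-t\bar\alpha_{n-1},\dots,-t\bar\alpha_0,t)$. They have the
Killip--Nenciu law, so $g_n$ has the law of $f_0$. This gives the second
identity. The polynomial $\Phi_n^*(1-tB_n)=\Phi_n^*-tz\Phi_n$ has degree
$N$, equals $1$ at the origin and vanishes at every $\zeta_r$. Hence it is
$P_N$.
\end{proof}

\subsection{Two elementary bounds}

We use the notation of \eqref{eq:split} and put
\[
 A_n=A_n(\bq,\bt)=\E Y_n,\qquad \cW=\prod_j|1-u_j|^{-s}.
\]
The first bound is crude. It serves to prove finiteness and to discard one
very unlikely event.

\begin{lemma}\label{lem:crude}
For $\bq\in K$ and every Borel set $E$ of particle configurations,
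\begin{equation}\label{eq:crude}
 \E[Y_n\cW\,\one_{\{\bz\in E\}}]
 \le(C\delta^{-m})^N\sup_E|\Delta|^\beta.
\end{equation}
Moreover, $A_n+F_N\le C\,\E[Y_n\cW]<\infty$ and $1\le A_n\le A_{n+1}$.
\end{lemma}

\begin{proof}
Since $q_j+s>0$,
\[
 Y_n\cW=\prod_j|\Phi_n^*(z_j)|^{q_j+s}|P_N(z_j)|^{-s}
 \le C^N\prod_r\prod_j|z_j-\zeta_r|^{-s}.
\]
A point of the circle is at distance less than $\delta/2$ from at most one
$z_j$, so $\int\prod_j|z_j-e^{i\theta}|^{-s}\,d\sigma\le C\delta^{-m}$.
Jensen's inequality and $\int\log|1-e^{i\theta}|\,d\sigma=0$ give
$Z_N\ge1$, and \eqref{eq:crude} follows. The next assertion holds because
$|1-u_j|\le2$. Finally, $\log(Y_{n+1}/Y_n)$ has mean zero given $\cF_n$, by
rotation invariance. Jensen's inequality gives $A_{n+1}\ge A_n\ge A_0=1$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $x_1,\dots,x_M$ lie on the unit circle, and let $v_j,v_j'\in\C$ satisfy
$|\Re(v_j+v_j')|\le Q$ and $|\Im(v_j-v_j')|\le Q$. Put
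$L=1+\max_j(|v_j|+|v_j'|)$. For $k\ge k_0$,
\[
 \E\prod_j(1-\alpha_kx_j)^{v_j}(1-\bar\alpha_k\bar x_j)^{v_j'}
 =1+\frac1{bk}\sum_{j,l}v_jv_l'\,x_j\bar x_l+O(L^4k^{-2}).
\]
Here $k_0$ and the implicit constant depend only on $\beta,M,Q$.
\end{lemma}

\begin{proof}
Call the product $G(\alpha_k)$ and the double sum $\Sigma$. We have
\[
 |G(\alpha)|=\prod_j|1-\alpha x_j|^{\Re(v_j+v_j')}
   e^{-\Im(v_j-v_j')\arg(1-\alpha x_j)}\le C(1-|\alpha|)^{-MQ}.
\]
For $|\alpha|\le1/2$, the derivatives of $\log G$ of orders one to four are
$O(L)$, so the fourth derivatives of $G$ are $O(L^4)$. By Taylor's formula,
the mean of $G$ on the circle $|\alpha|=\rho$ is
\[
 1+\Sigma\rho^2+O\bigl(L^4\rho^4(1-\rho)^{-MQ}\bigr).
\]
For $\rho>1/2$ the same estimate follows from the bound on $|G|$. The beta
integral gives $\E|\alpha_k|^2=(bk)^{-1}+O(k^{-2})$ and
$\E[|\alpha_k|^4(1-|\alpha_k|)^{-MQ}]=O(k^{-2})$ for large $k$.
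\end{proof}

\section{A recursion for the Fourier modes}\label{sec:modes}

This section gives the growth of $A_n$ and the equidistribution of the
phases. We allow complex exponents with $\Re q_j>-1$. Since
$|Y_n(\bq)|=Y_n(\Re\bq)$ is locally dominated by a finite sum of integrable
weights, $A_n$ is holomorphic in $\bq$. For $\bl\in\Z^m$, put
$L=1+\|\bl\|_1$ and
\[
 \mu_k(\bl)=e^{-ik\bl\cdot\bt}\,
 \E\Bigl[Y_k\exp\Bigl(i\sum_j\ell_j\psi_k(\vartheta_j)\Bigr)\Bigr],
 \qquad\text{so that }\mu_k(0)=A_k.
\]

\begin{proposition}\label{prop:modes}
Let $\mathcal U=\{\bq\in\C^m:\Re q_j>-1\text{ for all }j,\ a(\Im\bq)<1\}$.
At distinct points, $n^{-a(\bq)}A_n$ converges to a function $H(\bq,\bt)$
which is holomorphic on $\mathcal U$. For $\bq\in K$ and $n\delta\ge R$, we
have $H>0$ and
\begin{align}
 A_n&=n^{a(\bq)}H\,\bigl(1+O((n\delta)^{-1})\bigr),\label{eq:An}\\
 |\mu_n(\bl)|&\le CL^6(n\delta)^{-\gamma}A_n\qquad(\bl\ne0),\label{eq:mix}
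\end{align}
where $\gamma=\min(1/2,1/b)$.
\end{proposition}

All three assertions come from a comparison of two indices whose ratio is
at most two.

\begin{lemma}\label{lem:block}
Let $\bq$ range over a compact subset of $\{\Re q_j>-1\}$, on which the
constants may depend. Put $\lambda=a(\bq)-b^{-1}\sum_j\ell_j^2$. For
$k_0\le p\le n\le2p$,
\[
 \bigl|\mu_n(\bl)-(n/p)^\lambda\mu_p(\bl)\bigr|
 \le\frac{CL^6}{p\delta}\,A_p(\Re\bq).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
We derive a linear recursion and sum its oscillating part by parts. Write
$\bar A=A_p(\Re\bq)$. By Lemma~\ref{lem:step},
$A_{k+1}(\Re\bq)\le(1+C/k)A_k(\Re\bq)$. Thus every mode satisfies
$|\mu_k|\le C\bar A$ for $p\le k\le n$.

Condition on $\cF_k$ and use \eqref{eq:B} and \eqref{eq:phase}.
Lemma~\ref{lem:step}, with $x_j=e^{i\psi_k(\vartheta_j)}$,
$v_j=q_j/2-\ell_j$ and $v_j'=q_j/2+\ell_j$, gives
\begin{equation}\label{eq:rec}
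 \mu_{k+1}(\bl)=\Bigl(1+\frac\lambda k\Bigr)\mu_k(\bl)
 +\frac1{bk}\sum_{j\ne l}v_jv_l'\,(z_j\bar z_l)^k
   \mu_k(\bl+\mathbf e_j-\mathbf e_l)
 +O\Bigl(\frac{L^4\bar A}{p^2}\Bigr).
\end{equation}
In particular, $\mu_{k+1}(\bl)-\mu_k(\bl)=O(L^4\bar A/p)$, and the same
holds for the neighboring modes $\bl+\mathbf e_j-\mathbf e_l$.

Since $\Re\lambda\le C$, the function $\chi(x)=(n/x)^\lambda$ is bounded on
$[p,n]$. Since $|\lambda|\le CL^2$, Taylor's formula gives
\[
 \chi(k+1)-\chi(k)=O(L^2/p),\qquad
 (1+\lambda/k)\chi(k+1)-\chi(k)=O(L^4/p^2).
\]
Multiply \eqref{eq:rec} by $\chi(k+1)$ and sum over $p\le k<n$:
\[
 \mu_n(\bl)-\chi(p)\mu_p(\bl)
 =\frac1b\sum_{j\ne l}v_jv_l'\sum_{k=p}^{n-1}(z_j\bar z_l)^k\,
   \frac{\chi(k+1)\mu_k(\bl+\mathbf e_j-\mathbf e_l)}k
 +O\Bigl(\frac{L^4\bar A}p\Bigr).
\]
The fraction in the inner sum is $O(\bar A/p)$, and its increments in $k$
are $O(L^4\bar A/p^2)$. The partial sums of $(z_j\bar z_l)^k$ are at most
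$2/\delta$ in modulus. By summation by parts, the inner sum is
$O(L^4\bar A/(p\delta))$. Finally, $|v_jv_l'|\le CL^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:modes}]
We apply the lemma along the indices $p,2p,4p,\dots$, with a shorter last
step to reach a given $n$. Put $\hat A_n=n^{-a(\bq)}A_n$.

For $\bq\in K$ and $\bl=0$, one step gives
$\hat A_n/\hat A_p=1+O((p\delta)^{-1})$. These errors have a geometric sum.
The same estimate therefore holds for all $n\ge p\ge R/\delta$, if $R$ is
large. Hence $\hat A_n$ has a positive limit $H$, and \eqref{eq:An} holds.
Lemma~\ref{lem:crude} bounds $\hat A_p$ at a fixed index, so $\hat A_n$ is
bounded and converges uniformly when $\bq\in K$ and $\delta$ is bounded
below.

Next fix the points and a compact subset of $\mathcal U$. We have just seen
that $A_p(\Re\bq)=O(p^{a(\Re\bq)})$. As
$a(\Re\bq)-\Re a(\bq)=a(\Im\bq)$, one step gives
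$\hat A_n-\hat A_p=O(p^{a(\Im\bq)-1})$. These errors again have a geometric
sum. Thus $\hat A_n$ converges locally uniformly on $\mathcal U$, and $H$
is holomorphic.

Finally, let $\bq\in K$ and $\bl\ne0$, so that $\lambda\le a(\bq)-\gamma$.
Put $y_k=(k\delta)^\gamma k^{-a(\bq)}|\mu_k(\bl)|/H$. For $p\ge R/\delta$,
one step and \eqref{eq:An} give
\[
 y_n\le y_p+CL^6(p\delta)^{\gamma-1}\le y_p+CL^6(p\delta)^{-1/2}.
\]
At $p=\lceil R/\delta\rceil$ we have $y_p\le C$, because $|\mu_p|\le A_p$.
Summing gives $y_n\le CL^6$ for all $n\ge R/\delta$, which is
\eqref{eq:mix}.
\end{proof}

\section{Identification of the limit}\label{sec:limit}

By \eqref{eq:B} and rotation invariance, $\nu_n(q)=\E|\Phi_n^*(z)|^q$ is
the same for all $z$ on the unit circle. Let
$D(q)=\lim_nn^{-q^2/(2\beta)}\nu_n(q)$ be the function $H$ for $m=1$.

\begin{proposition}\label{prop:limit}
On $\mathcal U$, we have $H(\bq,\bt)=\mathcal K(\bq,\bt)\prod_jD(q_j)$.
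\end{proposition}

We begin inside the disk, where the moments are known. Fix $y\in\D$. By
\eqref{eq:B}, $\Phi_n^*(y)$ is a martingale, and
$|\Phi_n^*(y)|\le|P_{n+1}(y)|/(1-|y|)$. Johansson's theorem bounds all
positive moments of $|P_{n+1}(y)|$. Hence $\Phi_n^*(y)$ converges, almost
surely and with all moments, to a limit $\Phi(y)$. Also
$|B_{k+1}(y)|\le|y|(|B_k(y)|+|\alpha_k|)$, so $\E|B_k(y)|\to0$. It follows
that $P_N(y)\to\Phi(y)$ in probability.

For $q>0$, put $\mathcal X_q(y)=|\Phi(y)|^q/\E|\Phi(y)|^q$. Johansson's
theorem with $V(\theta)=\sum_jq_j\log|1-y_je^{-i\theta}|$ gives
$\E\prod_j|\Phi(y_j)|^{q_j}=\prod_{j,l}|1-y_j\bar y_l|^{-q_jq_l/(2\beta)}$.
Therefore, for any finite family of points $y_j\in\D$ and exponents
$q_j>0$,
\begin{equation}\label{eq:gauss}
 \E\prod_j\mathcal X_{q_j}(y_j)=\prod_{j<l}|1-y_j\bar y_l|^{-q_jq_l/\beta}.
\end{equation}

\begin{lemma}\label{lem:conditional}
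Fix $q>0$ and $n$. As $\rho\uparrow1$, uniformly in $\theta$ and in
$\alpha_0,\dots,\alpha_{n-1}$,
\[
 \E[\mathcal X_q(\rho e^{i\theta})\mid\cF_n]\longrightarrow
 |\Phi_n^*(e^{i\theta})|^q/\nu_n(q).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:conditional}]
We trap the conditional expectation between two functions that agree on
the circle. Fix $y\in\D$ and $p>n$. Run \eqref{eq:szego} at $z=y$ from time
$n$ to time $p$, with the initial vector $(y\Phi_n,\Phi_n^*)$ replaced by
$(x,1)$. The second coordinate at time $p$ has the form $X+xX'$, where
$X,X'$ depend only on $y,\alpha_n,\dots,\alpha_{p-1}$. By linearity,
\[
 \Phi_p^*(y)=\Phi_n^*(y)\,(X+B_n(y)X').
\]
By \eqref{eq:B}, $X+xX'\ne0$ for $|x|\le1$, so $|X'|<|X|$.

The value $X+xX'$ is unchanged if $x$ is multiplied by $e^{i\varphi}$ and
$\alpha_n,\dots,\alpha_{p-1}$ by $e^{-i\varphi}$. Thus the subharmonic
function $\Theta(x)=\E|X+xX'|^q$ is radial, and $\Theta(x)\le\Theta(1)$ for
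$|x|\le1$. For $0\le x\le1$,
\[
 |X+xX'|^2-x|X+X'|^2=(1-x)(|X|^2-x|X'|^2)\ge0,
\]
so $\Theta(x)\ge x^{q/2}\Theta(1)$. With
$\xi_-=|y\Phi_n(y)\Phi_n^*(y)|^{q/2}$ and $\xi_+=|\Phi_n^*(y)|^q$, we obtain
\[
 \Theta(1)\xi_-\le\E[|\Phi_p^*(y)|^q\mid\cF_n]\le\Theta(1)\xi_+.
\]
Divide by $\E|\Phi_p^*(y)|^q$, which lies between $\Theta(1)\E\xi_-$ and
$\Theta(1)\E\xi_+$, and let $p\to\infty$:
\[
 \xi_-/\E\xi_+\le\E[\mathcal X_q(y)\mid\cF_n]\le\xi_+/\E\xi_-.
\]
The functions $\xi_\pm$ of $(y,\alpha_0,\dots,\alpha_{n-1})$ are continuous
on $\overline\D^{\,n+1}$ and coincide for $|y|=1$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
We first integrate over the points, with exponents satisfying $q_j>0$ and
$\binom{2m}2q_j^2<\beta$. For real continuous functions $f_j$, put
\[
 U_{j,\rho}=\int f_j(\theta)\,\mathcal X_{q_j}(\rho e^{i\theta})\,
 \sigma(d\theta).
\]
Expand $\E(U_{j,\rho}-U_{j,\rho'})^{2m}$ and use \eqref{eq:gauss}. This
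gives $2^{2m}$ integrals, half of them with each sign. They all have the
same limit as $\rho,\rho'\uparrow1$, by dominated convergence. Indeed,
$|1-xe^{i\theta}|\ge|1-e^{i\theta}|/2$ for $0\le x\le1$, and the resulting
product of $\binom{2m}2$ singular factors is integrable by H\"older's
inequality. Thus $U_{j,\rho}$ converges in $L^{2m}$ to a variable $U_j$,
which is a function of the $\alpha_k$. The same domination gives
\[
 \E\prod_jU_j=\int\mathcal K(\bq,\bt)\prod_jf_j(\vartheta_j)\,
 \sigma(d\vartheta_j).
\]
By Lemma~\ref{lem:conditional},
$\E[U_j\mid\cF_n]=\nu_n(q_j)^{-1}\int f_j(\theta)|\Phi_n^*(e^{i\theta})|^{q_j}
\,\sigma(d\theta)$. This martingale converges to $U_j$ in $L^{2m}$. Hence
\[
 \int\frac{A_n(\bq,\bt)}{\prod_j\nu_n(q_j)}
   \prod_jf_j(\vartheta_j)\,\sigma(d\vartheta_j)
 =\E\prod_j\E[U_j\mid\cF_n]\longrightarrow\E\prod_jU_j.
\]
Take the $f_j$ with disjoint supports. On the product of the supports, the
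continuous function $A_n/\prod_j\nu_n(q_j)$ converges uniformly to
$H/\prod_jD(q_j)$, by Section~\ref{sec:modes}. This limit is therefore
continuous and equal to $\mathcal K$ at all distinct points.

The proposition now holds on an open cube of real exponents. Both sides
are holomorphic on the convex set $\mathcal U$, so they agree there.
\end{proof}

\section{Negative moments of the last factor}\label{sec:negative}

We come to the main estimate. From now on, $\bq\in K$ is real and $N=n+1$.

\begin{proposition}\label{prop:negative}
If $N\delta\ge R$, then $\E[Y_n\cW]\le CA_n$.
\end{proposition}

\subsection{Reduction to two estimates}

Put $\eta=\sin(\pi/(m+2))$, and let $\Omega$ be the set of the $m+1$ roots
of unity of order dividing $m+2$, other than $1$. The points of
$\Omega\cup\{1\}$ are at mutual distance at least $2\eta$.

We choose arcs near the prescribed points at each dyadic scale. Fix an
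integer $M=M(m)$ with $2\pi m/M\le\eta$. For $h\ge0$, cut $\T$ into $M2^h$
equal blocks, and cut each block into $2m$ half-open cells of length
$\rho_h=2^{-h}\pi/(mM)$. Let $I_{j,h}$ be cell number $2j$ in the block
containing $\vartheta_j$. Then:
\begin{equation}\label{eq:cells}
 \begin{gathered}
 \text{all of $I_{j,h}$ lies within $2m\rho_h$ of $\vartheta_j$, and }
 2m^2\rho_h\le\eta;\\
 \text{the distance from $I_{j,h}$ to $I_{l,h}$ is at least $\rho_h$
 for $j\ne l$.}
 \end{gathered}
\end{equation}

Fix an integer $d$ with $db>1$. For an arc $I=[x,x')$, write
$\Psi_k(I)=\psi_k(x')-\psi_k(x)\ge0$. Define the events
\begin{align*}
 G_h&=\{\text{each of $I_{1,h},\dots,I_{m,h}$ contains at least $d$
 particles}\},\\
 E_h&=\{\Psi_n(I_{j,h})\le2\pi d\text{ for some }j\}.
\end{align*}
The event $G_h$ depends only on $\bz$, whereas $E_h\in\cF_n$. The particles
are the solutions of $te^{i\psi_n(\theta)}=1$, so their number in $I$
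differs from $\Psi_n(I)/(2\pi)$ by less than one. Consequently
$G_h^c\subset E_h$, and on $E_h$ some $I_{j,h}$ contains at most $d$
particles.

The first estimate says that large gaps are rare under the weight $Y_n$.
The second is the average over the Dirichlet weights.

\begin{lemma}\label{lem:gap}
For $n\ge2k_0$, we have $\E[Y_n\one_{E_h}]\le Ce^{-n\rho_h/3}A_n$.
\end{lemma}

\begin{lemma}\label{lem:weights}
Let $N\delta\ge1$ and $\omega\in\Omega$. Define
\[
 S^\omega_j=\frac{1-\omega u_j}{1-u_j},\qquad
 \phi(S)=\prod_j|S_j|^{-s}\one_{\{|S_j|\le2/\eta\}}.
\]
On $G_h$, almost surely,
$\E[\phi(S^\omega)\mid\bz]\le C(1+N\rho_h)^{m^2}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:negative}]
Put $\mathcal I=\E[Y_n\cW]$, which is finite by Lemma~\ref{lem:crude}. We
bound $\mathcal I$ by a power of itself with exponent less than one.

\emph{Macroscopic gaps.} On $E_0$, at least $N-d$ particles lie in a closed
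arc of length $2\pi-\rho_0$. For large $N$, the Fekete--Szeg\H o theorem
then gives $|\Delta(\bz)|\le2^{dN}e^{-cN^2}$. Since $\delta\ge1/N$,
\eqref{eq:crude} shows that
\begin{equation}\label{eq:macro}
 \E[Y_n\cW\one_{E_0}]\le(CN^m)^Ne^{-c\beta N^2}\le1\le A_n,
\end{equation}
provided that $R$, and hence $N$, is large enough.

\emph{Rotation of the last coefficient.} Each $u_j$ is at distance less
than $\eta$ from at most one point of $\Omega$. So some $\omega\in\Omega$
satisfies $|\omega-u_j|\ge\eta$ for all $j$. Sum over $\omega$, and in the
term of index $\omega$ replace $t$ by $\omega t$. This preserves the law
and does not affect $Y_n$ or $E_0$. We get
\[
 \E[Y_n\cW\one_{E_0^c}]\le\sum_{\omega\in\Omega}
 \E\Bigl[Y_n\one_{E_0^c}\prod_j|1-\omega u_j|^{-s}
   \one_{\{|1-u_j|\ge\eta\}}\Bigr].
\]
On the right, $\eta\le|1-u_j|\le2$. Thus the product is at most
$C\phi(S^\omega)$, and $Y_n\le C\Pi$, where
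\[
 \Pi=\prod_j|P_N(z_j)|^{q_j}
\]
depends only on the particles. Let $h_1$ be the least $h$ with
$N\rho_h\le1$. On $G_0$, let $h^*$ be the largest $h\le h_1$ for which
$G_h$ holds, and put $\Lambda=(1+N\rho_{h^*})^{m^2}$. Off $G_0$, put
$\Lambda=0$. Since $E_0^c\subset G_0$, conditioning on $\bz$ and applying
Lemma~\ref{lem:weights} gives
\begin{equation}\label{eq:micro}
 \E[Y_n\cW\one_{E_0^c}]\le C\,\E[\Pi\Lambda].
\end{equation}

\emph{Closing the estimate.} By \eqref{eq:s},
$\Pi=Y_n\prod_j|1-u_j|^{q_j}\le CY_n\cW^\tau$, where $\tau=2-1/s\in(0,1)$.
If $h^*=h<h_1$, then $G_{h+1}$ fails, so $E_{h+1}$ occurs.
Lemma~\ref{lem:gap} yields
\[
 \E[Y_n\Lambda^{1/(1-\tau)}]\le CA_n\Bigl(1+\sum_{h<h_1}
   (1+N\rho_h)^{m^2/(1-\tau)}e^{-n\rho_h/6}\Bigr)\le CA_n,
\]
because the numbers $N\rho_h$ in the sum exceed $1$ and form a geometric
sequence. H\"older's inequality with the weight $Y_n$ now gives
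$\E[\Pi\Lambda]\le C\mathcal I^\tau A_n^{1-\tau}$. By \eqref{eq:macro} and
\eqref{eq:micro},
\[
 \mathcal I/A_n\le1+C(\mathcal I/A_n)^\tau.
\]
As $\mathcal I$ is finite and $\tau<1$, the ratio $\mathcal I/A_n$ is
bounded.
\end{proof}

\subsection{Proofs of the two estimates}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Let $I=[x,x')$ be one of the cells $I_{j,h}$. We apply
Lemma~\ref{lem:step} to the phases at the $m$ prescribed points and at the
two endpoints. The exponents are $(q_j/2,q_j/2)$ at $\vartheta_j$,
$(i,-i)$ at $x$, and $(-i,i)$ at $x'$. By \eqref{eq:B} and
\eqref{eq:phase}, for $k\ge k_0$,
\[
 \E[Y_{k+1}e^{-\Psi_{k+1}(I)}]
 \le e^{-\rho_h}(1+C/k)\,\E[Y_ke^{-\Psi_k(I)}].
\]
Iterate from $p=\lceil n/2\rceil$, where $\Psi_p(I)\ge0$ and $A_p\le A_n$.
This gives $\E[Y_ne^{-\Psi_n(I)}]\le Ce^{-n\rho_h/3}A_n$. Markov's
inequality and a sum over $j$ finish the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
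Fix a configuration in $G_h$ with no particle at any $z_j$, and write
$\rho=\rho_h$. All expectations in this proof are over the weights. By
\eqref{eq:coupling} and $\sum_rw_r=1$,
\[
 S_j^\omega=\omega+\frac{1-\omega}{1-u_j}=\omega^{1/2}\sum_rw_rx_{jr},
 \qquad
 x_{jr}=\omega^{-1/2}\,\frac{1-\omega z_j\bar\zeta_r}{1-z_j\bar\zeta_r}\in\R.
\]
We bound some minors of $(x_{jr})$ from below, and deduce a bound on a
density.

\emph{The determinant.} Pick one particle in each cell $I_{j,h}$, and label
these particles $\zeta_1,\dots,\zeta_m$. Let $\mathsf C$ be the Cauchy
matrix with entries $(1-z_j\bar\zeta_l)^{-1}$. Then
\begin{equation}\label{eq:frobenius}
 \det\Bigl[\frac{1-\omega z_j\bar\zeta_l}{1-z_j\bar\zeta_l}\Bigr]_{j,l\le m}
 =(1-\omega)^{m-1}\Bigl(1-\omega\prod_jz_j\bar\zeta_j\Bigr)\det\mathsf C.
\end{equation}
To see this, regard $\omega$ as a variable. The matrix is
$(1-\omega)\mathsf C$ plus $\omega$ times a matrix of rank one. Its
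determinant is thus $(1-\omega)^{m-1}$ times an affine function of
$\omega$, which is found by taking $\omega=0$ and $\omega\to\infty$.

By \eqref{eq:cells}, $|1-\prod_jz_j\bar\zeta_j|\le2m^2\rho\le\eta$. Since
$|1-\omega|\ge2\eta$, the factor in front of $\det\mathsf C$ has modulus at
least $\eta^m$. With $\delta_{jl}=|z_j-z_l|$, \eqref{eq:cells} also gives
$|z_j-\zeta_l|\le\delta_{jl}+2m\rho$ for all $j,l$, and
\[
 |\zeta_j-\zeta_l|\ge\max(2\rho/\pi,\,\delta_{jl}-4m\rho)
 \ge c(\delta_{jl}+\rho)\qquad(j\ne l).
\]
Cauchy's formula and $\delta_{jl}\ge1/N$ now imply
\begin{equation}\label{eq:det}
 |\det(x_{jl})_{j,l\le m}|
 \ge\eta^m\,\frac{\prod_{j<l}|z_j-z_l|\,|\zeta_j-\zeta_l|}
                 {\prod_{j,l}|z_j-\zeta_l|}
 \ge\frac c{\rho^m}\prod_{j<l}\frac{\delta_{jl}}{\delta_{jl}+\rho}
 \ge\frac{cN^m}{(1+N\rho)^{m^2}}.
\end{equation}

\emph{The density.} Write $w_r=g_r/\Gamma$, where the $g_r$ are independent
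gamma variables of shape $b$ and scale one. Their sum $\Gamma$ is
independent of $(w_r)$. Let $\mathbf x_r=(x_{jr})_{j\le m}$ and
$T=\sum_rg_r\mathbf x_r\in\R^m$. Then
\[
 |\E e^{i\xi\cdot T}|=\prod_r\bigl(1+(\xi\cdot\mathbf x_r)^2\bigr)^{-b/2}.
\]
On $G_h$ there are $d$ disjoint sets $J_1,\dots,J_d$ of particles, each with
one particle in each cell. Keep only their factors. H\"older's inequality
and a linear change of variables give
\begin{align*}
 \int_{\R^m}|\E e^{i\xi\cdot T}|\,d\xi
 &\le\prod_{k=1}^d\Bigl(\int_{\R^m}\prod_{r\in J_k}
   \bigl(1+(\xi\cdot\mathbf x_r)^2\bigr)^{-db/2}\,d\xi\Bigr)^{1/d}\\
 &=\Bigl(\int_\R(1+x^2)^{-db/2}\,dx\Bigr)^m
   \prod_{k=1}^d\bigl|\det(\mathbf x_r)_{r\in J_k}\bigr|^{-1/d}.
\end{align*}
The last integral is finite because $db>1$. By \eqref{eq:det} and Fourier
inversion, $T'=T/(2bN)$ has a density bounded by $C(1+N\rho)^{m^2}$.

The event $\{\Gamma\le2bN\}$ has probability at least $1/2$ and is
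independent of $S^\omega$. On it, $|T'_j|\le|S_j^\omega|$ for all $j$, so
$\phi(S^\omega)\le\phi(T')$. Hence
\[
 \tfrac12\,\E\phi(S^\omega)\le\E\phi(T')
 \le C(1+N\rho)^{m^2}\int_{\R^m}\phi(x)\,dx,
\]
and the integral is finite because $s<1$.
\end{proof}

\section{Transfer to the characteristic polynomial}\label{sec:transfer}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $c(q)=\int|1-e^{i\theta}|^q\,d\sigma$, which is at least $1$ by
Jensen's inequality. For one point, $u_1$ is uniform and independent of
$\cF_n$, so $M_N(q)=c(q)\nu_n(q)$. Thus \eqref{eq:An} proves (i), with
$C_\beta(q)=c(q)D(q)$.

For (ii), we smooth the last factor and expand it in Fourier series. Write
$\widetilde\E[\,\cdot\,]=\E[Y_n\,\cdot\,]/A_n$. For $0\le\varepsilon\le1$,
let
\[
 W_\varepsilon(u)=\prod_j(\varepsilon^2+|1-u_j|^2)^{q_j/2},
\]
so that $F_N=A_n\widetilde\E W_0$ by \eqref{eq:split}. For $0<x\le2$ and
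every coordinate $q$ of a point of $K$,
\[
 \bigl|(\varepsilon^2+x^2)^{q/2}-x^q\bigr|\le C\varepsilon^{1-s}x^{-s}.
\]
Indeed, the left side is at most $Cx^q(\varepsilon/x)^2$ if
$x\ge\varepsilon$, and at most $C\max(x^q,\varepsilon^q)$ otherwise. In
both cases we conclude from $q+s\ge1-s$. Each factor of $W_\varepsilon$ is
also at most $C|1-u_j|^{-s}$. Replacing the factors one at a time gives
\[
 |W_\varepsilon-W_0|\le C\varepsilon^{1-s}\cW.
\]
The mean of $\cW$ is bounded under $\widetilde\E$, by
Proposition~\ref{prop:negative}. It is also finite under the uniform measure
on the torus, for which $W_0$ has mean $\prod_jc(q_j)$.

For $\varepsilon>0$, the chain rule bounds each factor of $W_\varepsilon$,
and its first eight angular derivatives, by $C\varepsilon^{-17}$. As
$L\le\prod_j(1+|\ell_j|)$, the Fourier coefficients of $W_\varepsilon$
satisfy $\sum_{\bl}L^6|\widehat W_\varepsilon(\bl)|\le C\varepsilon^{-17m}$.
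For $\bl\ne0$, the independence of $t$ and \eqref{eq:mix} give
\[
 \Bigl|\widetilde\E\prod_ju_j^{\ell_j}\Bigr|\le|\mu_n(\bl)|/A_n
 \le CL^6(n\delta)^{-\gamma}.
\]
Combining these bounds,
\[
 \Bigl|\widetilde\E W_0-\prod_jc(q_j)\Bigr|
 \le C\varepsilon^{1-s}+C\varepsilon^{-17m}(n\delta)^{-\gamma}.
\]
Choose $\varepsilon=(n\delta)^{-\gamma/(18m)}$. The right side is then
$O((n\delta)^{-\kappa})$ with $\kappa=\gamma(1-s)/(18m)$. By \eqref{eq:An}
and Proposition~\ref{prop:limit},
\[
 F_N=n^{a(\bq)}\mathcal K(\bq,\bt)\prod_jc(q_j)D(q_j)\,
   \bigl(1+O((n\delta)^{-\kappa})\bigr).
\]
Replacing $n$ by $N=n+1$ costs a factor $1+O(N^{-1})$. This proves
\eqref{eq:main}, after increasing $R$.

If $\delta$ is bounded below, as it is in (i), only finitely many $N$ fail
the condition $N\delta\ge R$. For these, $F_N$ is uniformly bounded by
Lemma~\ref{lem:crude}, and the main term is uniformly bounded below.
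\end{proof}

\section{Further questions}

We have not tried to optimize $\kappa$, and the best exponent in
\eqref{eq:main} remains to be found. The proof also gives no asymptotic
formula when $N\delta$ stays bounded. Finally, the spectral weights of the
Gaussian beta ensemble are again Dirichlet and independent of the
eigenvalues. One may ask whether the method of Section~\ref{sec:negative}
helps with negative exponents in that model.

\end{document}
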